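\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\w}{{\bf w}}
\newcommand{\x}{{\bf x}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\kxb}{k[\overline{\bf x}]}
\newcommand{\kb}{\bar k}
\newcommand{\nz}{\setminus\{0\}}
\newcommand{\Ga}{{\bf G}_{\rm a}}
\newcommand{\Gm}{{\bf G}_{\rm m}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\pg}{\bar p_g}
\newcommand{\Car}{\mathcal C}
\newcommand{\SG}{\mathfrak S_3}

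\begin{document}

\title{Initial forms, logarithmic genera and stable invariants
for additive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroda (2013) proved that stable invariants for additive group actions
on a polynomial ring have no intruder. We show that, in any
characteristic, the number of intruders of an arbitrary polynomial is
at most the logarithmic geometric genus of the complement of its zero
set. This genus is zero for stable invariants. In characteristic zero,
we also show that no logarithmic plurigenus increases on passing to an
initial form, and we answer a question of Kuroda by constructing stable
invariants which are not invariants.
\end{abstract}

\section{Introduction}

We fix a domain $k$ and an algebraic closure $\kb$ of its field of
fractions, and write $\kx=k[x_1,\ldots,x_n]$ for the polynomial ring in
$n\geq 1$ variables. For $f=\sum_a u_ax^a\in\kx\nz$, the {\it Newton
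polytope} $\New(f)\subset\R^n$ is the convex hull of
$\supp(f)=\{a\mid u_a\neq 0\}$. An {\it intruder} of $f$ is a vertex of
$\New(f)$ all of whose coordinates are positive.

Derksen, Hadas and Makar-Limanov~\cite[Theorem 3.1]{DHM} proved that a
polynomial fixed by a nontrivial $\Ga$-action on $\kx$ has no intruder.
Kuroda~\cite{K} calls $f\in\kx$ a {\it stable $\Ga$-invariant} if, for
some $m\geq n$, there is a $\Ga$-action on $\kxb=k[x_1,\ldots,x_m]$
which fixes $f$ but not every element of $\kx$. His main
theorem~\cite[Theorem 1.1]{K} extends the conclusion of \cite{DHM} to
these polynomials.

Our aim is to replace this theorem by an inequality valid for every
polynomial. Put $E=\kb(\x)$, $dx=dx_1\wedge\cdots\wedge dx_n$ and
$U_f=\spec\kb[\x][1/f]$. For $t=(t_1,\ldots,t_n)\in(E^*)^n$, put
$$
\theta_t=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}.
$$
A {\it prime divisor} of $E$ is a surjective valuation $v:E^*\to\Z$,
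trivial on $\kb$, whose residue field has transcendence degree $n-1$.
We say that $t$ is {\it adapted} to $v$ if $v(t_1)=1$ and
$t_2,\ldots,t_n$ are units whose residues form a separating
transcendence basis. The $dt_i$ then form a basis of the module of
differentials of the valuation ring, so
$v(u\theta_t^{\otimes r}):=v(u)$ does not depend on $t$. A form
$\omega=h\,dx^{\otimes r}$ with $h\in\kb[\x][1/f]$ is {\it logarithmic}
on $U_f$ if $v(\omega)\geq 0$ for every prime divisor $v$. For
$r\geq 1$, let $\bar P_r(f)$ be the dimension of the space of such
forms, and put $\pg(f)=\bar P_1(f)$.

In characteristic zero, this space is $H^0(X,r(K_X+D))$ for any smooth
projective completion $X$ of $U_f$ with simple normal crossing boundary
$D$. Thus $\bar P_r(f)$ and $\pg(f)$ are Iitaka's logarithmic
plurigenera and logarithmic geometric genus of $U_f$
(cf.~\cite[Chapter 11]{I}). In any characteristic, they depend only on
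the abstract variety $U_f$.

Our main result is the following.

\begin{thm}\label{thm:count}
Every $f\in\kx\nz$ has at most $\pg(f)$ intruders.
\end{thm}

We derive it from a statement about faces of any dimension. For
$\w\in\Z^n$, let $\deg_{\w}f$ be the maximum of $a\cdot\w$ on
$\supp(f)$. The {\it initial form} $f^{\w}$ is the sum of the terms of
$f$ attaining this maximum. Weights in a totally ordered group, as in
\cite{K}, give no further initial forms. Indeed, by Fourier--Motzkin
elimination, a finite system of homogeneous linear equations and strict
inequalities over $\Z$ which is solvable in such a group is solvable in
$\Z$.

We call $g\in\kx\nz$ {\it full} if it has $n$ divisors which are
algebraically independent over $k$.

\begin{thm}\label{thm:main}
Let $f\in\kx\nz$ and $\w_1,\ldots,\w_s\in\Z^n$. If
$f^{\w_1},\ldots,f^{\w_s}$ are full and their Newton polytopes are
pairwise disjoint, then $s\leq\pg(f)$.
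\end{thm}

The term of $f$ at an intruder is an initial form divisible by
$x_1,\ldots,x_n$. Hence Theorem~\ref{thm:count} follows from
Theorem~\ref{thm:main}.

The link with additive group actions is the next proposition. In
characteristic zero it is a standard fact (cf.~\cite{IF}).

\begin{prop}\label{prop:vanish}
If $f\neq 0$ is a stable $\Ga$-invariant, then $\bar P_r(f)=0$ for all
$r\geq 1$.
\end{prop}

Therefore \cite[Theorem 1.1]{K} is contained in the case $\pg(f)=0$ of
Theorem~\ref{thm:count}. The same case of Theorem~\ref{thm:main}
contains \cite[Theorem 1.3]{K}, which says that no initial form of a
nonzero stable $\Ga$-invariant is full.

Our theorems also apply when no group action is given. For $k=\C$,
logarithmic $n$-forms inject into $H^n(U_f,\C)$ by
Deligne~\cite[\S 3.2]{De}. If the zero set $V(f)$ is smooth, this group
is isomorphic to $H^{n-1}(V(f),\C)$ by the Gysin sequence. This gives
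the following corollary.

\begin{cor}
If $f\in\C[\x]\nz$ and $V(f)$ is smooth, then the number of intruders
of $f$ is at most the Betti number $b_{n-1}(V(f))$. In particular, $f$
has no intruder if $n\geq 2$ and $V(f)\simeq\A^{n-1}$.
\end{cor}

In characteristic zero, all the plurigenera of an initial form are
controlled by those of $f$.

\begin{thm}\label{thm:pluri}
If $k$ has characteristic zero, then
$$
\bar P_r(f^{\w})\leq\bar P_r(f)
$$
for all $f\in\kx\nz$, $\w\in\Z^n$ and $r\geq 1$.
\end{thm}

The same inequality follows for the logarithmic Kodaira dimensions of
$U_{f^{\w}}$ and $U_f$.

Finally, it was left open in \cite{K} whether every stable
$\Ga$-invariant is fixed by a nontrivial $\Ga$-action on $\kx$ itself.
This is true for $n=2$ over a field of characteristic
zero~\cite[Section 3]{K}. We show that it is false in general.

\begin{thm}\label{thm:example}
For each $n\geq 10$, there exists $f\in\Z[\x]$ with the following
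property. Over every domain $k$ of characteristic zero, $f$ is a stable
$\Ga$-invariant with $m=n+3$, but no nontrivial $\Ga$-action on $\kx$
fixes $f$.
\end{thm}

Section~\ref{sect:main} contains the proofs of Theorem~\ref{thm:main}
and Proposition~\ref{prop:vanish}. Theorems~\ref{thm:pluri} and
\ref{thm:example} are proved in Sections~\ref{sect:pluri} and
\ref{sect:example}. Sharpness and related work are discussed in
Section~\ref{sect:rmk}.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

We may assume that $k=\kb$. Put $\theta=dx/(x_1\cdots x_n)$, and let
$L(f)$ be the $k$-vector space with basis
$$
x^a\theta/f\qquad(a\in\New(f)\cap\Z_{>0}^n).
$$
Its elements are regular on $U_f$.

Suppose first that $k$ has characteristic $p>0$. Recall that $t$ is a
$p$-basis of $E$ if the monomials $t^i$ with $i\in\{0,\ldots,p-1\}^n$
form a basis of $E$ over $E^p$. In this case $\theta_t\neq 0$. The
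{\it Cartier operator}~\cite{Ca} is an additive self-map $\Car$ of
$\Omega^n_{E/k}$ such that
\begin{equation}\label{eq:C}
\Car\Bigl(\sum_i h_i^pt^i\,\theta_t\Bigr)=h_0\theta_t
\qquad(h_i\in E)
\end{equation}
for every $p$-basis $t$. For $q=p^e$ and $H=\sum_ac_ax^a\in\kx$, this
gives
\begin{equation}\label{eq:Ce}
\Car^e(H\theta/f^q)=\sum_a c_{qa}^{1/q}x^a\theta/f.
\end{equation}
Since $x^a/f=x^af^{p-1}/f^p$, it follows that $\Car L(f)\subset L(f)$.
The descending chain of subspaces $\Car^eL(f)$ stabilizes at a subspace
$L_\infty(f)$, which $\Car$ maps onto itself. The action of $\Car$ on
$L(f)$ is given by a Hasse--Witt matrix of $f$. For this description,
and for the compatibility with faces used in Lemma~\ref{lem:face}, see
Beukers--Vlasenko~\cite[Section 3]{BV}.

\begin{lem}\label{lem:log}
Every element of $L_\infty(f)$ is logarithmic on $U_f$.
\end{lem}
\begin{proof}
Let $t$ be adapted to a prime divisor $v$. The residues of
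$t_2,\ldots,t_n$ form a $p$-basis of the residue field. Hence
$$
v\Bigl(\sum_ih_i^pt^i\Bigr)=\min_i\,(p\,v(h_i)+i_1)
$$
for all $h_i\in E$. In particular, $t$ is a $p$-basis of $E$, and
(\ref{eq:C}) gives $v(\Car\omega)\geq v(\omega)/p$ for every $\omega$.
If $L_\infty(f)\neq 0$, then $v$ has a finite minimum $\mu$ on this
finite-dimensional space. Since $\Car L_\infty(f)=L_\infty(f)$, we get
$\mu\geq\mu/p$, and so $\mu\geq 0$.
\end{proof}

\begin{lem}\label{lem:face}
If the polytopes $\New(f^{\w_j})$ are pairwise disjoint, then
$\dim L_\infty(f)\geq\sum_j\dim L_\infty(f^{\w_j})$.
\end{lem}
\begin{proof}
Define a linear map $\pi_j:L(f)\to L(f^{\w_j})$ by sending
$x^a\theta/f$ to $x^a\theta/f^{\w_j}$ if $a$ lies in the face
$\New(f^{\w_j})$, and to zero otherwise. The average of $p$ points of
$\New(f)$ lies in a given face if and only if all $p$ points do.
Applying (\ref{eq:Ce}) with $q=p$ and $H=x^af^{p-1}$, we conclude that
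$\pi_j\Car=\Car\pi_j$. Since the faces are disjoint,
$(\pi_j)_j:L(f)\to\bigoplus_jL(f^{\w_j})$ is surjective. It therefore
maps $\Car^eL(f)$ onto $\bigoplus_j\Car^eL(f^{\w_j})$ for each $e$.
\end{proof}

\begin{lem}\label{lem:full}
If $g$ is full, then $L_\infty(g)\neq 0$.
\end{lem}
\begin{proof}
Let $y_1,\ldots,y_n$ be algebraically independent divisors of $g$. They
are units of $R=\kx[1/g]$. Order $\Z^n$ lexicographically, and take the
monomial valuation of $k(y_1,\ldots,y_n)$ which sends $y_1,\ldots,y_n$
to the standard basis. Extend it to a valuation $\nu$ of the finite
extension $E$. The value group $\Lambda$ contains $\Z^n$ with finite
index, so it is free of rank $n$. The monoid $\nu(R\nz)$ contains
$\Z^n$ and generates the group $\Lambda$. A submonoid of the finite
group $\Lambda/\Z^n$ is a subgroup, and hence $\nu(R\nz)=\Lambda$.

Choose $t_1,\ldots,t_n\in E$ whose values form a basis of $\Lambda$.
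The nonzero terms of a sum $u=\sum_ih_i^pt^i$ have distinct values
modulo $p\Lambda$. Thus $t$ is a $p$-basis, and $\nu(u)=0$ implies
$\nu(h_0)=0$. Since $\nu(R\nz)=\Lambda$, there is $h\in R$ such that
$\omega:=h\,dx$ equals $u\theta_t$ with $\nu(u)=0$. By (\ref{eq:C}) and
induction, $\Car^e\omega\neq 0$ for every $e$.

Write $\omega=H\theta/g^N$ with $H\in x_1\cdots x_n\kx$. For
$q=p^e\geq N$, formula (\ref{eq:Ce}) expresses $\Car^e\omega$ as a
combination of forms $x^a\theta/g$, where $a\in\Z_{>0}^n$ belongs to
$$
q^{-1}\bigl(\New(H)+(q-N)\New(g)\bigr).
$$
These polytopes converge to $\New(g)$. For large $e$, all their lattice
points therefore lie in $\New(g)$, and $\Car^e\omega\in L(g)$. Hence
$\Car$ is not nilpotent on $L(g)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. In characteristic $p$, the
three lemmas give $s\leq\dim L_\infty(f)\leq\pg(f)$.

In characteristic zero, take a smooth projective completion $X$ of
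$U_f$ with simple normal crossing boundary $D_1+\cdots+D_l$. For each
$i$, choose an affine open set $X_i$ which meets $D_i$ and no other
boundary component, on which $D_i$ has an equation $z_i$ and
$\Omega^n_X$ has a generator $\eta_i$. Take $N\geq 2$ with
$z_i^NL(f)\subset\mathcal O(X_i)\eta_i$ for all $i$. The logarithmic
elements of $L(f)$ are those with at most simple poles along the $D_i$.
They form the kernel of
$$
\lambda:L(f)\longrightarrow\bigoplus_i\mathcal O(X_i)/(z_i^{N-1}),
\qquad\omega\longmapsto(z_i^N\omega/\eta_i)_i .
$$
For each $j$, fix $n$ algebraically independent divisors of $f^{\w_j}$.
Their Jacobian determinant is nonzero.

All these data are defined over a finitely generated subring $R_0$ of
$k$. After inverting a nonzero element of $R_0$, the following hold for
the reduction along any homomorphism $R_0\to\overline{\bf F}_p$.
\begin{itemize}
\item The support of $f$ is unchanged, and the chosen divisors of each
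$f^{\w_j}$ remain divisors with nonzero Jacobian determinant.
\item Both $X_i$ and $\{z_i=0\}$ remain smooth and irreducible,
$\{z_i\neq 0\}$ remains a nonempty open subset of $U_f$, and $\eta_i$
remains a generator.
\item The rank of $\lambda$ is unchanged.
\end{itemize}
For the last condition, make the target of $\lambda$ free over $R_0$ by
generic freeness, and invert a nonzero minor of maximal size. Such a
homomorphism exists for some $p$. By Lemma~\ref{lem:log}, the kernel of
the reduction of $\lambda$ contains the space $L_\infty$ of the
reduction of $f$. This space has dimension at least $s$ by
Lemmas~\ref{lem:face} and \ref{lem:full}. Hence
$\pg(f)\geq\dim\ker\lambda\geq s$, which proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Let $\sigma:\kxb\to\kxb[z]$ be an action as in the definition, and put
$\phi=\sigma|_{\kx}$. Then $\phi(f)=f$, the polynomial $\phi(x_i)$
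specializes to $x_i$ at $z=0$, and some $\phi(x_i)$ involves $z$. If $k$
has characteristic $p$ and $\phi(\kx)\subset\kxb[z^p]$, we replace $z^p$
by $z$. This preserves the three properties. Repeating it, we may assume
that $\partial\phi(x_i)/\partial z\neq 0$ for some $i$.

The matrix $(\partial\phi(x_j)/\partial x_i)_{i,j\leq n}$ is the
identity at $z=0$. So we can choose $\delta_1=\partial/\partial z$ and
$\delta_2,\ldots,\delta_n$ among the $\partial/\partial x_i$ such that
$\Delta=\det(\delta_i\phi(x_j))\neq 0$. Extend $\phi$ to an embedding
of $E$ into $E'=k(\overline{\x},z)$. The valuation $-\deg_z$ of $E'$ is
nontrivial on $\phi(E)$. The extension of residue fields has
transcendence degree at most that of $E'/\phi(E)$, namely $m+1-n$.
Hence the induced valuation of $E$ is a positive multiple of a prime
divisor $v$. Let $t$ be adapted to $v$.

Suppose that $h\,dx^{\otimes r}=u\theta_t^{\otimes r}$ is a nonzero
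logarithmic form on $U_f$. Evaluating it on the derivations
$\delta_i\circ\phi$, we obtain
$$
\phi(h)\Delta^r=\phi(u)\det\bigl(\delta_i\phi(t_j)/\phi(t_j)\bigr)^r.
$$
The left side is a nonzero element of $k(\overline{\x})[z]$. On the
right, $\phi(u)$ and the entries of the matrix have $z$-degree at most
$0$, and the entries of the first row have $z$-degree at most $-1$. So
the right side has negative degree, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:pluri}}\label{sect:pluri}

Logarithmic plurigenera are unchanged by extension of the algebraically
closed ground field, so we may assume that $k=\C$. We fix $r\geq 1$.
Integrals are taken with respect to Lebesgue measure. For
$g\in\C[\x]\nz$, put $\psi_g=\log(1+|x|^2+|g|^{-2})$ on $U_g$.

\begin{lem}\label{lem:integral}
Let $h$ be holomorphic on $U_g$, and put
$I_\epsilon(h)=\int_{U_g}|h|^{2/r}e^{-\epsilon\psi_g}$.

\noindent{\rm (i)} If $h\,dx^{\otimes r}$ is logarithmic, then
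$I_\epsilon(h)<\infty$ for every $\epsilon>0$.

\noindent{\rm (ii)} There is $\epsilon>0$, depending only on $g$ and
$r$, such that $h\,dx^{\otimes r}$ is logarithmic whenever
$I_\epsilon(h)<\infty$.
\end{lem}
\begin{proof}
Choose a smooth projective completion $X$ of $U_g$, with simple normal
crossing boundary $D=\sum D_i$, such that the closed embedding
$(x,1/g):U_g\to\A^{n+1}$ extends to a morphism $X\to\PP^{n+1}$. The
hyperplane at infinity pulls back to $\sum m_iD_i$ with all
$m_i\geq 1$. Take local coordinates in which the $D_i$ through a given
point are $\{z_i=0\}$, and write
$h\,dx^{\otimes r}=\tilde h\,dz^{\otimes r}$. The local contribution to
$I_\epsilon(h)$ is comparable to
$$
\int|\tilde h|^{2/r}\prod_i|z_i|^{2\epsilon m_i}.
$$
This is finite if $\tilde h\prod_iz_i^r$ is holomorphic, which proves
(i).

Conversely, suppose that it is finite. The mean value inequality for
the plurisubharmonic function $|\tilde h|^{2/r}$ bounds $|\tilde h|$ by
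a constant times a power of $\prod_i|z_i|^{-1}$. Thus $\tilde h$ is
meromorphic. Integrability near a general point of $D_i$ shows that the
order of its pole is less than $r+\epsilon rm_i$. For
$\epsilon=1/(r\max_im_i)$, this order is at most $r$. The form is then a
holomorphic section of $r(K_X+D)$, and is algebraic by GAGA.
\end{proof}

We use the Ohsawa--Takegoshi theorem~\cite{OT} in the form given by
B{\l}ocki~\cite[Theorem 1]{Bl}. Let $\Omega$ be a pseudoconvex domain
in $\{(x,t)\in\C^n\times\C\mid|t|<1\}$, and put
$\Omega_0=\Omega\cap\{t=0\}$. Let $\psi$ be plurisubharmonic on
$\Omega$. Then each holomorphic function $h$ on $\Omega_0$ with
$\int_{\Omega_0}|h|^2e^{-\psi}<\infty$ has a holomorphic extension $H$
to $\Omega$ such that
$$
\int_\Omega|H|^2e^{-\psi}\leq\pi\int_{\Omega_0}|h|^2e^{-\psi}.
$$
The following consequence and its proof are due to Berndtsson and
P\u{a}un~\cite{BP}. We repeat the argument because our domain is
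unbounded.

\begin{lem}\label{lem:extend}
Assume in addition that $\psi$ is continuous. Let $h\not\equiv 0$ be
the restriction to $\Omega_0$ of a holomorphic function $H_0$ on
$\Omega$, and assume that $I=\int_{\Omega_0}|h|^{2/r}e^{-\psi}$ is
finite. Then $h$ has a holomorphic extension $H$ to $\Omega$ with
$\int_\Omega|H|^{2/r}e^{-\psi}<\infty$.
\end{lem}
\begin{proof}
Let $\Omega'$ be a relatively compact pseudoconvex subdomain of
$\Omega$ meeting $\Omega_0$. Given an extension $H_\nu$ of $h$ to
$\Omega'$, put $A_\nu=\int_{\Omega'}|H_\nu|^{2/r}e^{-\psi}$. Note that
$A_0<\infty$. The extension theorem with the weight
$\psi+(2-2/r)\log|H_\nu|$ gives an extension $H_{\nu+1}$ such that
$$
\int_{\Omega'}|H_{\nu+1}|^2|H_\nu|^{2/r-2}e^{-\psi}\leq\pi I.
$$
By H\"older's inequality, $A_{\nu+1}\leq(\pi I)^{1/r}A_\nu^{1-1/r}$.
Hence $A_\nu\leq 2\pi I$ for large $\nu$. Now let $\Omega'$ exhaust
$\Omega$. The extensions so obtained are locally uniformly bounded by
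the mean value inequality. Montel's theorem and Fatou's lemma give $H$.
\end{proof}

To prove Theorem~\ref{thm:pluri}, consider the polynomial
$$
F(x,t)=t^{\deg_{\w}f}f(t^{-w_1}x_1,\ldots,t^{-w_n}x_n),
$$
which satisfies $F(x,0)=f^{\w}$. Take $\epsilon$ as in
Lemma~\ref{lem:integral} (ii) for $g=f$. The domain
$\Omega=\{|t|<1,\ F\neq 0\}$ is pseudoconvex, $\Omega_0=U_{f^{\w}}$, and
$\psi=\epsilon\log(1+|x|^2+|F|^{-2})$ is continuous and
plurisubharmonic on $\Omega$.

Let $h_1dx^{\otimes r},\ldots,h_sdx^{\otimes r}$ be linearly
independent logarithmic forms on $U_{f^{\w}}$. Each $h_i$ is a
polynomial divided by a power of $F(x,0)$, so it extends
holomorphically to $\Omega$. By Lemma~\ref{lem:integral} (i) and
Lemma~\ref{lem:extend}, it has an extension $H_i$ with
$\int_\Omega|H_i|^{2/r}e^{-\psi}<\infty$. Choose points
$P_1,\ldots,P_s$ of $\Omega_0$ with $\det(h_i(P_j))\neq 0$. By
continuity, the functions $H_i(\cdot,t)$ are linearly independent for
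all small $t$. By Fubini's theorem, we can choose such a $t\neq 0$ for
which every $|H_i|^{2/r}e^{-\psi}$ is integrable on the slice of
$\Omega$ at $t$.

The substitution $x_i\mapsto t^{w_i}x_i$ identifies this slice with
$U_f$. It turns $\psi$ into a function which differs from
$\epsilon\psi_f$ by a bounded amount. By Lemma~\ref{lem:integral} (ii),
we obtain $s$ linearly independent logarithmic forms on $U_f$. This
proves Theorem~\ref{thm:pluri}.

\section{Proof of Theorem~\ref{thm:example}}\label{sect:example}

The construction is made over $\Q$. Let $\ell_1,\ell_2,\ell_3$ be the
columns of $g\in GL_3$, and let the symmetric group $\SG$ act by
permuting them. The symmetric matrix
$$
M=gJg^T,\qquad\text{where }
J=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},
$$
is $\SG$-invariant, and $\det M=2(\det g)^2$. We put
$$
\tilde Y=\{g\in GL_3\mid\text{all entries of $M$ are nonzero}\}
\times\Gm^{n-9},\qquad Y=\tilde Y/\SG .
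$$
The action is free. So $Y$ is a smooth affine variety of dimension $n$,
and $\tilde Y\to Y$ is finite and \'etale.

\begin{lem}\label{lem:open}
If $n\geq 10$, then $Y\simeq\spec\Q[\x][1/f]$ for some $f\in\Z[\x]$.
\end{lem}
\begin{proof}
Let $W=\A^3$ be the space of columns, with basis $e_1,e_2,e_3$. Put
$Q=\{(a,b)\in W^*\times W\mid a(b)=1\}$. Let $V$ be the vector bundle
on $Q$ with fibre $\ker a\simeq W/\langle b\rangle$.

To $g$ we attach the point $(a,b)$ of $Q$ given by $a(\ell_i)=1$ for all
$i$ and $b=(\ell_1+\ell_2+\ell_3)/3$. Put $d_1=\ell_2-\ell_3$,
$d_2=\ell_3-\ell_1$ and $d_3=\ell_1-\ell_2$. The matrices $g$ over
$(a,b)$ correspond bijectively to the triples $(d_1,d_2,d_3)$ which
have sum zero and span $\ker a$, and $\det g=\det(b,d_1,d_2)$. The
binary cubic
$$
c=d_1d_2d_3/\det g\in\Sym^3(\ker a)
$$
is $\SG$-invariant and has nonzero discriminant. Three distinct ordered
lines in $\ker a$ determine such a triple up to a common scalar, and
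this scalar multiplies $c$ by its first power. Hence a cubic with
nonzero discriminant, together with an ordering of its three linear
factors, comes from exactly one $g$. The induced morphism from
$GL_3/\SG$ to the open subset of $\Sym^3V$ formed by these cubics is
thus bijective on geometric points. It is an isomorphism by Zariski's
main theorem.

Next we show that $\Sym^3V$ is trivial (for general results of this
kind, see \cite{AF}). Put $u=a_1b_1+a_2b_2=1-a_3b_3$. The open sets
$Q_1=\{b_3\neq 0\}$ and $Q_2=\{u\neq 0\}$ cover $Q$. Define
$$
\alpha=\begin{pmatrix}b_1&-a_2/u\\b_2&a_1/u\end{pmatrix},\qquad
\beta=\diag(b_3,1),\qquad(e_1',e_2')=(e_1,e_2)\alpha .
$$
Here $\alpha$ is invertible on $Q_2$, and $\beta$ is invertible on
$Q_1$. We have $b=e_1'+b_3e_3$. So $W/\langle b\rangle$ has the frame
$(e_1,e_2)$ on $Q_1$ and the frame $(-e_3,e_2')$ on $Q_2$, and
$(e_1,e_2)\alpha=(-e_3,e_2')\beta$. The frames $(e_1,e_2)\beta^{-1}$
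and $(-e_3,e_2')\alpha^{-1}$ differ by
$\alpha\beta\alpha^{-1}\beta^{-1}$. Thus the commutator $\gamma$ of
$\Sym^3\alpha$ and $\Sym^3\beta$ is a transition matrix of $\Sym^3V$.

Put $R=\mathcal O(Q_1\cap Q_2)$. The matrices $\Theta(1)$, where
$\Theta\in GL_4(R[T])$ and $\Theta(0)=1$, form a normal subgroup $N$ of
$GL_4(R)$ which contains the elementary matrices. The first column of
$\Sym^3\alpha$ contains the comaximal entries $b_1^3$ and $b_2^3$.
Hence elementary operations bring $\Sym^3\alpha$ to the form
$\diag(1,\alpha')$ with $\alpha'\in GL_3(R)$. They also bring
$\Sym^3\beta=\diag(b_3^3,b_3^2,b_3,1)$ to $\diag(b_3^6,1,1,1)$. The two
resulting matrices commute, so $\gamma\in N$. By Quillen's splitting
lemma \cite[Lemma 1 and the proof of Theorem 1]{Q}, each $\Theta$ as
above is a product $\Theta_2\Theta_1$ with
$\Theta_i\in GL_4(\mathcal O(Q_i)[T])$. Putting $T=1$, we see that
$\Sym^3V$ is trivial.

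Therefore $GL_3/\SG$ is an open subset of $Q\times\A^4$. The map
$(a,b,\lambda)\mapsto(\lambda a,b)$ embeds $Q\times\Gm$ as an open
subset of $\A^6$. So $Y$ is an affine open subset of $\A^n$, and its
complement is a hypersurface.
\end{proof}

We fix $f$ as in Lemma~\ref{lem:open}.

\begin{lem}\label{lem:stable}
Over every domain of characteristic zero, $f$ is a stable
$\Ga$-invariant with $m=n+3$.
\end{lem}
\begin{proof}
Let $\SG$ act on $\tilde Y\times\A^3$ by also permuting the coordinates
$y_1,y_2,y_3$ of $\A^3$. The invariant vector $\sum_iy_i\ell_i$
identifies the quotient with $Y\times W$. Put
\begin{gather*}
v=\bigl((y_2-y_3)^2,\ (y_3-y_1)^2,\ (y_1-y_2)^2\bigr)^T,\\
\delta=(y_2-y_3)(y_3-y_1)(y_1-y_2).
\end{gather*}
Let $\rho_1,\rho_2,\rho_3$ be the transposes of the rows of $g$. Define
a derivation $D$ which kills the $y_i$ and the coordinates of
$\Gm^{n-9}$ by
$$
D\rho_i=\delta\,(v\times J\rho_i)\qquad(i=1,2,3),
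$$
where $\times$ is the vector product. By skew-symmetry, $D$ kills each
$M_{ij}=\rho_i^TJ\rho_j$, and hence $\det g$. The linear map
$\rho\mapsto v\times J\rho$ has characteristic polynomial
$$
T^3+\bigl((v_1+v_2+v_3)^2-2(v_1^2+v_2^2+v_3^2)\bigr)T=T^3.
$$
So $D$ is locally nilpotent on $\mathcal O(\tilde Y\times\A^3)$. For a
permutation matrix $P$, we have $PJ=JP$, $v(Py)=Pv(y)$,
$\delta(Py)=(\det P)\delta(y)$ and
$Pv\times P\rho=(\det P)P(v\times\rho)$. Hence $D$ commutes with $\SG$.
It restricts to
$$
\mathcal O(Y\times W)=\Q[x_1,\ldots,x_{n+3}][1/f].
$$

Since $\mathcal O(\tilde Y)$ is algebraic over $\Q[\x]$ and
$D\rho_1\neq 0$, the derivation $D$ does not kill $\Q[\x]$. It kills the
unit $f$. For large $e$, the derivation $f^eD$ therefore restricts to a
locally nilpotent derivation of $\Q[x_1,\ldots,x_{n+3}]$. After
multiplication by a suitable positive integer, its exponential is
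defined over $\Z$. This is the required action.
\end{proof}

It remains to prove that $Y$ has no nontrivial $\Ga$-action over an
algebraically closed field $k$ of characteristic zero. Suppose that it
has one. The corresponding derivation extends uniquely to a derivation
$D$ of $\mathcal O(\tilde Y)$, which commutes with $\SG$ by uniqueness.
In characteristic zero, $\tilde Y\times\A^1$ and $\tilde Y$ have the same
\'etale fundamental group. So the action lifts to a morphism
$\tilde Y\times\A^1\to\tilde Y$ which is the identity at $z=0$. By
\'etaleness, this morphism is given by $\exp(zD)$. Thus $D$ is locally
nilpotent, and in particular it kills all units.

Let $K$ be the field generated over $k$ by the entries of $M$, by
$\tau=\det g$, and by the coordinates of $\Gm^{n-9}$. Then $D$ induces a
nonzero locally nilpotent $K$-derivation of the subring $A=K[g_{ij}]$ of
$k(\tilde Y)$. Note that the alternating group $\mathfrak A_3$ acts
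trivially on $K$. Filter $A$ by the degree in the $g_{ij}$, and let $B$
be the associated graded ring. Consider the conics
$$
C=\{\xi^TM^{-1}\xi=0\}\quad\text{and}\quad C_0=\{\eta^TJ\eta=0\}
$$
in $\PP^2_K$.

\begin{lem}\label{lem:cone}
{\rm (i)} $B$ is the homogeneous coordinate ring of
$\Sigma=C\times C_0$, embedded by $(\xi,\eta)\mapsto\xi\eta^T$.

\noindent{\rm (ii)} $C$ has no $K$-rational point.
\end{lem}
\begin{proof}
(i) The scheme $\spec A$ is defined over $K$ by $gJg^T=M$ and
$\det g=\tau$. Over $\bar K$, a linear change of the $g_{ij}$ identifies
it with $SO_3=\Sym^2(SL_2)$. This identifies $A\otimes_K\bar K$ with the
even part of $\bar K[t_{11},t_{12},t_{21},t_{22}]/(\det(t_{ij})-1)$,
filtered by half the degree. Hence $B\otimes_K\bar K$ is the even part
of $\bar K[t_{ij}]/(\det(t_{ij}))$. So $B$ is the homogeneous coordinate
ring of a geometrically integral surface consisting of matrices
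$\xi\eta^T$ of rank one. The leading terms of the relations $gJg^T=M$
and $g^TM^{-1}g=J^{-1}$ show that this surface lies in $\Sigma$. It
therefore equals $\Sigma$.

(ii) Write $M=U\diag(\lambda_1,\lambda_2,\lambda_3)U^T$ with $U$ lower
unitriangular. Then $\lambda_3=2\tau^2/(\lambda_1\lambda_2)$. The six
entries of $M$ are algebraically independent, since all nondegenerate
symmetric matrices over $k$ are congruent. Hence $K$ is the rational
function field in $\lambda_1$, $\lambda_2$, $\tau$, the three
off-diagonal entries of $U$, and the coordinates of $\Gm^{n-9}$. Over
$K$, the conic $C$ is isomorphic to
$\lambda_1X_1^2+\lambda_2X_2^2+\lambda_1\lambda_2X_3^2=0$. For
polynomials $X_i$, the leading monomials of the nonzero summands have
distinct exponents in $(\lambda_1,\lambda_2)$ modulo $2$. So there is no
nontrivial solution.
\end{proof}

We now finish the proof of Theorem~\ref{thm:example}. The passage from
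an action on a cone to a family of curves on its base follows the idea
of Kishimoto--Prokhorov--Zaidenberg~\cite{KPZ}.

The leading part of $D$ is a nonzero homogeneous locally nilpotent
$K$-derivation $\bar D$ of $B$ which commutes with $\SG$. Its kernel is
graded and has transcendence degree two over $K$. So the kernel contains
a nonzero homogeneous element $h_0$ of positive degree. Choose a
homogeneous $h_1\in B$ with $\bar Dh_1\neq 0$ and $\bar D^2h_1=0$. Let
$h$ be the product of the $\SG$-translates of $h_0\bar Dh_1$. Then $h$
is homogeneous of positive degree, $\SG$-invariant, and killed by
$\bar D$. The $\Ga$-action on the cone $\spec(B\otimes_K\bar K)$ has no
fixed point in $\{h\neq 0\}$.

On an orbit in this open set, $h$ is a nonzero constant. So the orbit
does not lie on a line through the vertex, and it projects to a curve in
$\Sigma_{\bar K}$. Let $\mathcal Z$ be the set of closures of these
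curves, and let $\Pi$ be the zero set of $h$ in $\Sigma_{\bar K}$. Each
$Z\in\mathcal Z$ is an image of $\PP^1$ in which the image of $\A^1$
avoids $\Pi$. Since $\Pi$ supports an ample divisor, $Z$ meets $\Pi$ in
exactly one point $p_Z$, the image of $\infty$. Since $\bar D$ is
homogeneous, scalar multiplication permutes the orbits. Hence the sets
$Z\setminus\{p_Z\}$ form a partition of $\Sigma_{\bar K}\setminus\Pi$. In
particular, $p_Z=p_{Z'}$ whenever $Z$ meets $Z'$. There are three cases.

{\it Case 1: the members of $\mathcal Z$ are not all fibres of the same
projection.} Then $\mathcal Z$ contains either a curve which is not a
fibre, or fibres of both projections. On $\PP^1\times\PP^1$, two
irreducible curves meet unless they are fibres of the same projection.
So all the points $p_Z$ coincide. The Galois group of $\bar K/K$
permutes $\mathcal Z$ and preserves $\Pi$, so this point is
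$K$-rational. Its projection to $C$ contradicts
Lemma~\ref{lem:cone} (ii).

{\it Case 2: every member has the form $C\times\{\eta\}$.} Then
$\mathcal Z$ contains all but finitely many such fibres. Take one with
$\eta\in C_0(k)$. Its unique point on $\Pi$ is $K$-rational, which gives
the same contradiction.

{\it Case 3: every member has the form $\{\xi\}\times C_0$.} The group
$\mathfrak A_3$ acts on $\Sigma$ by permuting the coordinates of $\eta$.
It preserves $\Pi$ and each $Z$, so it fixes each $p_Z$. Its fixed
points on $C_0$ are $\eta_\pm=(1:\zeta^{\pm 1}:\zeta^{\mp 1})$, where
$\zeta\in k$ is a primitive cube root of unity. Thus $h$ vanishes at
infinitely many points of one of the curves $C\times\{\eta_\pm\}$, and
hence on the whole of that curve. These two curves are cut out in
$\Sigma$ by $\ell_2=\zeta^{\pm 1}\ell_1$ and
$\ell_3=\zeta^{\mp 1}\ell_1$. The transposition $(2\,3)$ interchanges
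the corresponding ideals of $B$ and fixes $h$. So $\Pi$ contains both
curves. Then each $Z$ meets $\Pi$ in two points, a contradiction.

Together with Lemma~\ref{lem:stable}, this proves
Theorem~\ref{thm:example}.

\section{Remarks on logarithmic genera and stable $\Ga$-invariants}
\label{sect:rmk}

A logarithmic $n$-form on $U_f$ has at most simple poles along $V(f)$.
It can therefore be written as $H\theta/f$ with
$H\in x_1\cdots x_n\kb[\x]$. The monomial prime divisors give
$\deg_{\w}H\leq\deg_{\w}f$ for all $\w$, so the form lies in $L(f)$.
Hence
$$
\#\{\text{intruders of }f\}\leq\pg(f)\leq\#(\New(f)\cap\Z_{>0}^n).
$$
For $f=\prod_ix_i(1+x_i)$, all three numbers equal $2^n$, so
Theorem~\ref{thm:count} is sharp. The upper bound also gives
$\pg(x_1^2-x_2^3)=0$ for $n=2$. Thus no image of $x_1^2-x_2^3$ under an
automorphism of $\C[x_1,x_2]$ has an intruder. These images are not
polynomials in a coordinate, so they are not stable $\Ga$-invariants by
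\cite[Section 3]{K}. Even the hypothesis $\pg(f)=0$ is therefore
strictly weaker than that of \cite[Theorem 1.1]{K}.

For polynomials which are nondegenerate with respect to their Newton
polytopes, genera are computed by counting lattice points, as in
Khovanskii~\cite{Kh}. Our theorems require no such assumption. The
Laurent expansions of $1/f$ at the vertices of $\New(f)$ are known to be
linearly independent for every complex polynomial $f$ (see \cite{FPT}).
This fact is an analytic relative of Theorem~\ref{thm:count}.

Kuroda's Theorem 1.2 in \cite{K} concerns more general homomorphisms
$\phi:\kx\to\kxb[z]$. It assumes a condition $(\ast)$ on $\phi$ and
$\w$, which implies that $\phi$ is injective. Running his argument with
an extended valuation shows that injectivity alone suffices.

\begin{prop}
Let $\phi:\kx\to\kxb[z]$ be an injective homomorphism of $k$-algebras
with $\phi(\kx)\not\subset\kxb$. Let $\w\in\Z^n$, and let
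$y_1,\ldots,y_n\in\kx$ be algebraically independent. Then some $y_i$
divides no $f^{\w}$ with $f\in\phi^{-1}(\kxb)\nz$.
\end{prop}
\begin{proof}
Suppose not. Taking a product, we find $f\in\phi^{-1}(\kxb)\nz$ such
that every $y_i$ divides $f^{\w}$. Let $E'=\kb(\overline{\x},z')$ with a
new variable $z'$, and let $p_i\in E'[z]$ be obtained from $\phi(x_i)$
by substituting $z+z'$ for $z$. The $p_i(0)$ are algebraically
independent. So the weighted degree on $\kb[p_1(0),\ldots,p_n(0)]$ with
weights $\w$ extends to the negative of a real valuation of $E'$. Extend
it monomially to $E'[z]$, giving $z$ the largest degree for which
$\deg p_i=w_i$ for all $i$.

The associated graded ring is a polynomial ring $G[z]$ over the graded
domain $G$ associated with $E'$. The initial forms $\bar p_i$ of the
$p_i$ are algebraically independent over $\kb$, because their constant
terms are. Hence $f^{\w}(\bar p)$ is the initial form of $f(p)\in E'$,
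and lies in $G\nz$. Its divisors $y_i(\bar p)$ then lie in $G$. So every
$\bar p_i$ is algebraic over $G$, and thus belongs to $G$. This
contradicts the maximality of $\deg z$.
\end{proof}

We turn to Theorem~\ref{thm:example}. Dubouloz~\cite{Du} constructed a
smooth affine surface with no nontrivial $\Ga$-action whose product with
$\A^2$ has actions moving the first factor. The use of a vector bundle
in Lemma~\ref{lem:stable} is inspired by his work. His construction uses
nontrivial line bundles, which do not exist on $U_f$, and the conic
without rational points takes over their role here. More recently,
Kikteva~\cite{Ki} found, for each $n\geq 3$, a polynomial which is not
an invariant but becomes one after substituting suitable algebraically
independent elements of an affine domain, not all of them invariant.
Theorem~\ref{thm:example} meets the further requirement of \cite{K} that
this domain be a polynomial ring over $\kx$.

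Stable coordinates which are not coordinates have now been constructed
over $\C$ in the preprints \cite{OAI} and \cite{ADWW}. For $n\geq 2$,
however, a polynomial which becomes a coordinate after adjoining one
variable cannot serve in Theorem~\ref{thm:example}. Indeed, if $U_f$ has
no nontrivial $\Ga$-action, then every $\Ga$-action on $U_f\times\A^1$
fixes $\mathcal O(U_f)$ by a theorem of Makar-Limanov
\cite[Proposition 9.23]{Fr}. So $m=n+1$ is impossible.

We do not know whether $m=n+2$ or $3\leq n\leq 9$ is possible in
Theorem~\ref{thm:example}, or whether Theorem~\ref{thm:pluri} holds in
positive characteristic.

\end{document}
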